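\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{recursion}[lemma]{Recursion relation}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem*{definition}{Definition}
\newcommand{\para}[1]{\par\medskip\noindent\refstepcounter{lemma}%
\textbf{\thelemma\ #1.} --- }

\newcommand{\ov}{\overline}
\newcommand{\M}{\overline M}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\br}[1]{\big\langle\,#1\,\big\rangle}
\newcommand{\Br}[1]{\Big\langle\,#1\,\Big\rangle}

\begin{document}

\title{Twisted descendants and the puncture equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kock's recursion expresses the genus 0 twisted descendants through the
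ordinary ones, and hence through Gromov--Witten invariants. We prove it by
forgetting one mark at a time, using a puncture equation with coefficients
and Pascal's rule. No gluing morphism or splitting formula is needed.
A dimension count then recovers the interpretation of characteristic numbers
of rational curves in terms of twisted descendants.
\end{abstract}

\section*{Introduction}

Each mark $i$ gives two cotangent classes on the space $\M_{0,n}(\PP^r,d)$ of
stable maps. One is the usual psi class $\psi_i$. The other is the modified
class $\ov\psi_i$ of J.~Kock~\cite{Kock}, which is unaffected by the remaining
marks and is therefore the one that occurs in tangency conditions. Integrals
involving both kinds, along with evaluation classes, are called \emph{twisted
descendants}. The main theorem of \cite{Kock} is a recursion that removes the
modified classes from such an integral one by one.

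The original proof rests on three lemmas about boundary divisors, concerning
their normality, their self-intersection and their intersections with each
other. Later work allows these lemmas to be bypassed. Graber, Kock and
Pandharipande~\cite{GKP} define $\ov\psi_i$ by pull-back from the one-pointed
space, and its restriction to a contracted tail can then be read off from a
commutative diagram, as Blankers and Cavalieri~\cite{BC1} do for stable
curves. This gives the simplest proof I can assemble from the literature.
It still has to identify each boundary divisor with a product, restrict both
kinds of psi classes to it, and split the integral. The coefficients come out
as psi integrals on Knudsen--Mumford spaces, which are finally evaluated by
the classical induction from the puncture equation and Pascal's
rule (cf.\ Witten~\cite{Witten}).

The point of this note is that \emph{the final induction proves the whole
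theorem}, so the steps before it can be dropped. One only has to let the
forgotten mark carry a class from the one-pointed space. If some mark other
than the first has no ordinary psi class, we forget it and apply Pascal's
rule. If there is no such mark, the correction terms vanish.

There are two parts. Sections~\ref{prelim}--\ref{modified} prove the
recursion, for arbitrary exponents and any homogeneous target.
Section~\ref{tangency}, which is not used in that proof, gives a short
account of the application to characteristic numbers.

\section{Preliminaries}\label{prelim}

\para{Conventions}
The ground field is $\mathbb C$. Fix a projective homogeneous variety $X$,
for instance $\PP^r$, and a non-zero effective curve class $d$. Write
$\M_n=\M_{0,n}(X,d)$ and $[n]=\{1,\dots,n\}$. The stack $\M_n$ is smooth and
proper, and maps with smooth source are dense in it~\cite{FP}. Chow rings
have rational coefficients~\cite{Vistoli}. (For $n>0$ a general point has no
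automorphisms, so integrals agree with those on the coarse space.) As in
\cite{Kock}, the irreducible components of a source curve are its
\emph{twigs}. When $X=\PP^r$, the pull-back of the hyperplane class by
evaluation at mark $i$ is denoted $\eta_i$.

\para{The universal curve}
The map $\pi:\M_{n+1}\to\M_n$ forgetting the last mark is the universal
curve~\cite{BM}. It has disjoint sections $\sigma_1,\dots,\sigma_n$, with
images $\Delta_1,\dots,\Delta_n$. Along $\Delta_i$, the marks $i$ and $n+1$
lie on a contracted twig with just three special points.

Let $\hat\pi_i:\M_n\to\M_1$ forget every mark but $i$. It records the
position of mark $i$ on the source of the underlying unmarked stable map. In
particular,
\begin{equation}\label{section}
\hat\pi_{n+1}\circ\sigma_i=\hat\pi_i .
\end{equation}

\para{Psi classes}
Put $\psi_i=c_1(\sigma_i^*\omega_\pi)$. We use the following standard
identities on $\M_{n+1}$, for $i\le n$ (see \cite{Witten}, \cite{Getzler}):
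\begin{equation}\label{compare}
\psi_i=\pi^*\psi_i+\Delta_i,\qquad
\psi_i\,\Delta_i=\psi_{n+1}\,\Delta_i=0 .
\end{equation}
On $\M_1$ we write $\psi$ and $\eta$ for $\psi_1$ and $\eta_1$.

\para{Ordinary descendants}\label{ordinary}
These are the integrals of psi classes and evaluation classes. It is
classical that in genus 0 they are determined by the genus 0 Gromov--Witten
invariants, through topological recursion and the divisor
equation~\cite{KM}. This is background here, as it is in \cite{Kock}, and it
plays no part in the proof of the recursion.

\para{Multinomial coefficients}
For a family $u_A=(u_i)_{i\in A}$ of non-negative integers, let
$\binom{k}{u_A}$ be $k!/\prod u_i!$ if $\sum u_i=k$, and zero otherwise.
With $\delta_j$ denoting the $j$th unit vector, Pascal's rule reads
\begin{equation}\label{pascal}
\binom{k}{u_A}=\sum_{j\in A,\ u_j>0}\binom{k-1}{u_A-\delta_j}
\qquad(k\ge1).
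\end{equation}

\section{Results on forgetting a mark}\label{forget}

\begin{definition}
--- For $A\subset[n]$ with $|A|\ge2$, let $D_A\subset\M_n$ be the divisor
whose general member has two twigs, one of them contracted and carrying
exactly the marks in $A$. Put $\beta_i=\sum_{A\ni i}D_A$.
\end{definition}

An extra mark can be placed on either twig, and the fibres of $\pi$ are
reduced, so $\pi^*D_A=D_A+D_{A\cup\{n+1\}}$. The only summand of $\beta_i$
not obtained in this way is $D_{\{i,n+1\}}=\Delta_i$. Thus
\begin{equation}\label{beta}
\beta_i=\pi^*\beta_i+\Delta_i\ \text{ on }\M_{n+1},
\qquad \beta_1=0\ \text{ on }\M_1 .
\end{equation}
Nothing more about the divisors $D_A$ will be used.

\begin{lemma}\label{vanish}
--- On $\M_n$ we have $\beta_1\psi_2\cdots\psi_n=0$.
\end{lemma}

\begin{proof}
--- This holds for $n=1$. Since $\psi_{n+1}$ kills every $\Delta_i$, formulae
\eqref{compare} and \eqref{beta} give
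$\beta_1\psi_2\cdots\psi_{n+1}
=\psi_{n+1}\cdot\pi^*(\beta_1\psi_2\cdots\psi_n)$.
\end{proof}

\begin{definition}
--- Let $R=A^*(\M_1)$. For $a_i\in R$ and $u_i\ge0$, the formal product
$T=\prod_{i=1}^n\tau_{u_i}(a_i)$ has the value
\[
\br{T}=\int_{\M_n}\prod_{i=1}^n\psi_i^{u_i}\,\hat\pi_i^*a_i ,
\]
which does not depend on the order of the factors. For $b\in R$ put
$\kappa(b)=p^*p_*b\in R$, where $p:\M_1\to\M_0$ forgets the mark.
\end{definition}

\begin{lemma}[Puncture equation with coefficients]\label{puncture}
--- Let $T$ be as above, with $n\ge1$, and let $b\in R$. Form $T_0$ from $T$
by replacing $a_1$ with $a_1\kappa(b)$. For each $j\in[n]$ with $u_j>0$, form
$T_j$ by replacing $\tau_{u_j}(a_j)$ with $\tau_{u_j-1}(a_jb)$. Then, with
$J=\{0\}\cup\{j\in[n]:u_j>0\}$,
\[
\br{T\,\tau_0(b)}=\sum_{j\in J}\br{T_j}.
\]
\end{lemma}

For $b=1$ this is the usual puncture equation, and for $b=\eta$ it is the
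divisor equation. The proof is the usual one followed by a base change. The
same base change is used for stable curves in \cite[\S1]{BC2}.

\begin{proof}
--- By \eqref{compare}, for $k>0$ we have
$\psi_i^k=\psi_i\,\pi^*\psi_i^{k-1}
=\pi^*\psi_i^k+\Delta_i\,\pi^*\psi_i^{k-1}$.
The sections are disjoint, so $\psi^u=\prod_{i\le n}\psi_i^{u_i}$ satisfies
\[
\psi^u=\pi^*\psi^u+\sum_{u_j>0}\Delta_j\,\pi^*\psi^{u-\delta_j}.
\]
The classes $\hat\pi_i^*a_i$ with $i\le n$ are pull-backs along $\pi$. By the
projection formula it is therefore enough to show that
\[
\pi_*(\Delta_j\,\hat\pi_{n+1}^*b)=\hat\pi_j^*b,
\qquad
\pi_*(\hat\pi_{n+1}^*b)=\hat\pi_1^*\kappa(b).
\]
The first equality is \eqref{section}. For the second, consider
\[
(\pi,\hat\pi_{n+1}):\ \M_{n+1}\longrightarrow\M_n\times_{\M_0}\M_1 .
\]
This map of flat families over $\M_n$ is an isomorphism over the dense open
set of smooth sources, so it preserves the fundamental class. We may thus
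compute on the fibre product, where base change along the flat map
$p\hat\pi_1:\M_n\to\M_0$ gives $(p\hat\pi_1)^*p_*b=\hat\pi_1^*\kappa(b)$
(cf.\ \cite[Prop.~1.7]{Fulton}).
\end{proof}

\section{Modified psi classes and the recursion}\label{modified}

\begin{definition}
--- The \emph{modified psi class} is $\ov\psi_i=\psi_i-\beta_i$.
\end{definition}

Subtracting \eqref{beta} from the first formula of \eqref{compare} gives
$\ov\psi_i=\pi^*\ov\psi_i$. Hence $\ov\psi_i=\hat\pi_i^*\psi$, as Kock
observed. So the twisted descendants are among the numbers $\br{T}$: for
$X=\PP^r$, if we abbreviate $\tau_u^m(c)=\tau_u(\psi^m\eta^c)$, then
\[
\Br{\prod_{i=1}^n\tau_{u_i}^{m_i}(c_i)}
=\int_{\M_n}\prod_{i=1}^n\psi_i^{u_i}\,\ov\psi{}_i^{m_i}\,\eta_i^{c_i}.
\]

\begin{recursion}[{Kock \cite[3.5]{Kock}}]\label{main}
--- If $m_1>0$, then
\begin{multline*}
\Br{\prod_{i=1}^n\tau_{u_i}^{m_i}(c_i)}
=\Br{\tau_{u_1+1}^{m_1-1}(c_1)\prod_{i=2}^n\tau_{u_i}^{m_i}(c_i)}\\
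-\sum_A\binom{|A|-2}{u_A}
\Br{\tau_0^{m_A-1}(c_A)\prod_{i\notin A}\tau_{u_i}^{m_i}(c_i)} .
\end{multline*}
Here $A$ runs through the subsets of $[n]$ with $1\in A$ and $|A|\ge2$, and
$m_A=\sum_{i\in A}m_i$, $c_A=\sum_{i\in A}c_i$.
\end{recursion}

In \cite{Kock} the coefficient is also written as the integral of
$\prod_{i\in A}\psi_i^{u_i}$ over the Knudsen--Mumford space
$\M_{0,|A|+1}$, which is the same number~\cite{Witten}.

\begin{proof}
--- We allow any $X$ and any $T=\prod_{i=1}^n\tau_{u_i}(a_i)$. Put
$a_A=\prod_{i\in A}a_i$ and
\begin{align*}
L(T)&=\Br{\tau_{u_1+1}(a_1)\prod_{i\ge2}\tau_{u_i}(a_i)}
-\Br{\tau_{u_1}(\psi a_1)\prod_{i\ge2}\tau_{u_i}(a_i)},\\
S_A(T)&=\binom{|A|-2}{u_A}
\Br{\tau_0(a_A)\prod_{i\notin A}\tau_{u_i}(a_i)} .
\end{align*}
We show by induction on the number of marks that
\begin{equation}\label{general}
L(T)=\sum_A S_A(T).
\end{equation}
The stated formula is the case $a_1=\psi^{m_1-1}\eta^{c_1}$ and
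$a_i=\psi^{m_i}\eta^{c_i}$ for $i\ge2$.

Suppose first that $u_i>0$ for every $i\ge2$; this includes the case of one
mark. The integrand of $L(T)$ is then divisible by
$\beta_1\psi_2\cdots\psi_n$, so $L(T)=0$ by Lemma~\ref{vanish}. Each $S_A(T)$
is zero as well, because $\sum_{i\in A}u_i>|A|-2$.

Otherwise, after renumbering the marks other than the first, the product has
the form $T'=T\,\tau_0(b)$, where $T$ has $n\ge1$ marks. Take $J$ and $T_j$
from Lemma~\ref{puncture}. Let
$\varepsilon=\br{\tau_0(a_1b)\prod_{i=2}^n\tau_{u_i}(a_i)}$ if $u_1=0$, and
$\varepsilon=0$ if $u_1>0$. Applying that lemma to the two terms of $L(T')$
gives
\[
L(T')=\varepsilon+\sum_{j\in J}L(T_j).
\]
(The term $\varepsilon$ appears because, when $u_1=0$, the index at the first
mark can be lowered in the first term only.)

On the other side of \eqref{general}, the subsets of $[n+1]$ that occur are
$\{1,n+1\}$ and the sets $A$ and $A\cup\{n+1\}$, where $1\in A\subset[n]$ and
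$|A|\ge2$. They contribute
\begin{align*}
S_{\{1,n+1\}}(T')&=\varepsilon
&&\text{by definition,}\\
S_A(T')&=\sum_{j\in J\setminus A}S_A(T_j)
&&\text{by Lemma~\ref{puncture},}\\
S_{A\cup\{n+1\}}(T')&=\sum_{j\in J\cap A}S_A(T_j)
&&\text{by \eqref{pascal} with $k=|A|-1$.}
\end{align*}
In the last line every term contains the same bracket
$\br{\tau_0(a_Ab)\prod_{i\in[n]\setminus A}\tau_{u_i}(a_i)}$, so only the
coefficients are being compared. The total is
$\varepsilon+\sum_{j\in J}\sum_AS_A(T_j)$, and this equals $L(T')$ by
induction.
\end{proof}

\begin{cor}\label{reconstruct}
--- Every twisted descendant is an integral linear combination of ordinary
descendants of the same degree. In particular, the Gromov--Witten invariants
determine the twisted descendants.
\end{cor}

\begin{proof}
--- Each term on the right of \ref{main} has one modified psi factor fewer
than the left. Iterate, and then apply \ref{ordinary}. For other homogeneous
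$X$, use \eqref{general} with arbitrary evaluation classes in place of the
powers of $\eta$.
\end{proof}

\begin{remark}
--- When all $u_i$ are zero there are other ways to compute these numbers.
Topological recursion relations for them are given in \cite[\S2]{GKP}, using
a splitting lemma with diagonal classes. Alexeev and Guy~\cite{AG} express
them in ordinary descendants by wall-crossing through spaces of weighted
stable maps, and they also study weighted puncture equations. The argument
above allows both kinds of psi classes at the same mark, and requires no new
moduli spaces.
\end{remark}

\para{Other genera and targets}
In \cite[3.8]{Kock} the recursion is expected to hold, with the same
coefficients, in every genus and for every smooth projective $X$. For
$d\neq0$ and algebraic evaluation classes, the proof above gives this as
well. Define $\beta_i=\psi_i-\hat\pi_i^*\psi$ (cf.\ \cite[2.0.1]{GKP}), let
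$R$ be the operational Chow ring, and integrate against the virtual classes,
which satisfy
$[\M_{n+1}]^{\mathrm{vir}}=\pi^*[\M_n]^{\mathrm{vir}}$~\cite{Behrend}.
Formulae \eqref{section}, \eqref{compare} and \eqref{beta} remain true.
The base change in Lemma~\ref{puncture} must now be checked over each
integral closed substack $V\subset\M_n$. There the map
$\pi^{-1}V\to V\times_{\M_0}\M_1$ contracts some twigs of the generic fibre
and maps the others birationally onto the twigs of the target, so it again
preserves the fundamental cycle. The rest is unchanged.

\section{Tangency and characteristic numbers}\label{tangency}

Pandharipande~\cite{Pand} computed the numbers of rational curves in $\PP^r$
meeting linear spaces and touching hyperplanes. For the plane, Ernstr\"om and
Kennedy~\cite{EK} added the condition of tangency at a prescribed point. Kock
treated all such conditions in $\PP^r$ by attaching each to its own
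mark~\cite[\S4]{Kock}, and \cite{GKP} extends this to homogeneous varieties.

The transversality proof in \cite{Kock} imposes the conditions successively,
and must deal with excess components along the way. These cause no trouble if
one fixes the unmarked map and counts parameters for the hyperplanes. This is
a standard general position argument, in the spirit of \cite{Pand}; the jet
bundle below is Kock's. From now on $X=\PP^r$ with $r\ge2$ and $d\ge2$. Each
$\M_n$ is irreducible, of dimension $N+n$ where $N=\dim\M_0$.

\para{Tangency at a mark}
Let $E$ be the rank two bundle on $\M_1$ whose fibre at $(C,x,\mu)$ consists
of the 1-jets of $\mu^*\OO(1)$ at $x$. Taking the value of a jet gives a line
bundle quotient of class $\eta$, with kernel of class $\eta+\psi$. Hence
$c_2(E)=\eta(\eta+\psi)$. The equation of a hyperplane $H$ defines a section
of $\hat\pi_i^*E$, and its vanishing is the condition of \emph{tangency to
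$H$ at mark $i$}.

We ask mark $i$ to map into $c_i$ given hyperplanes, and to be a point of
tangency to $e_i\in\{0,1\}$ further ones. Put $w_i=c_i+2e_i$, and assume
$\sum w_i=N+n$. The hyperplanes are parametrised by $G=\prod G_i$, where
$G_i=(\check\PP^r)^{c_i+e_i}$. For $g\in G$, let $Z(g)\subset\M_n$ be the
common zero scheme of all the corresponding sections.

\begin{prop}[{Kock \cite[4.7, 4.9]{Kock}}]\label{enum}
--- For general $g$, the scheme $Z(g)$ is finite and reduced, possibly empty.
Its points are immersions of $\PP^1$, have no automorphisms, and are simply
tangent to the prescribed hyperplanes. Their number is
\[
\int_{\M_n}\prod_{i=1}^n\eta_i^{c_i+e_i}\,(\eta_i+\ov\psi_i)^{e_i}.
\]
\end{prop}

\begin{proof}
--- We first exhibit an immersion with a simply tangent hyperplane. Let $f_0$
be a binary form of degree $d$ with one double root and all other roots
simple. Failure of the 1-jets of $f_0,f_1,\dots,f_r$ to have rank two imposes
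$r\ge2$ conditions on $(f_1,\dots,f_r)$ at any point other than the double
root, and at least one condition there. So for general $f_1,\dots,f_r$ the
map $(f_0:\dots:f_r)$ is an immersion, simply tangent to the first coordinate
hyperplane.

Now fix any $\mu:C\to\PP^r$ in $\M_0$. The $i$th condition depends only on
the point $x_i\in C$ given by $\hat\pi_i$. If $C$ is smooth at $x_i$ and
$d\mu\ne0$ there, it cuts out a product of linear subspaces of codimension
$w_i$ in $G_i$. Such points move in one parameter. The remaining points of
$C$ have only finitely many images in $\PP^r$, and requiring the hyperplanes
to contain one of these imposes $c_i+e_i\ge w_i-1$ conditions. Hence those
$g$ for which $Z(g)$ has a point over $\mu$ form a set of codimension at
least $\sum(w_i-1)=N$.

It follows that, for general $g$, the image of $Z(g)$ misses any given proper
closed subset of $\M_0$. In particular it consists of immersions of $\PP^1$.
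For these, the configurations $(\mu,x_1,\dots,x_n)$ with two $x_i$ equal
depend on $N+n-1$ parameters, and each imposes $N+n$ conditions on $g$. So
they do not occur either, and $Z(g)$ lies in the open set $U\subset\M_n$ of
immersions with smooth source. Such maps are birational onto their images, by
Riemann--Hurwitz, and so have no automorphisms.

The universal zero scheme $I\subset U\times G$ is a bundle over $U$ whose
fibres are products of projective spaces. Thus $I$ is smooth and irreducible,
of the same dimension as $G$. By generic smoothness, the general fibre $Z(g)$
of $I\to G$ is finite and reduced. It also misses any given proper closed
subset of $I$. The locus where the $i$th tangency is not simple is such a
subset, by the first paragraph. Finally, the number of points of $Z(g)$ is
the degree of the top Chern class of the bundle defining
it~\cite[Prop.~14.1]{Fulton}, which is the stated integral.
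\end{proof}

By Corollary~\ref{reconstruct}, all these characteristic numbers are
therefore determined by the Gromov--Witten invariants.

\begin{example}
--- Take $r=d=2$ and write $P=\tau_0^0(2)$. The number of conics through
three points and tangent to two lines is
\[
\br{P^5}+2\br{\tau_0^1(1)\,P^4}+\br{\tau_0^1(1)^2\,P^3}.
\]
The first term is $1$. Since $\eta^3=0$, the recursion \ref{main} gives
\begin{align*}
\br{\tau_0^1(1)\,P^4}&=\br{\tau_1^0(1)\,P^4}=1,\\
\br{\tau_0^1(1)^2\,P^3}
&=\br{\tau_1^0(1)^2\,P^3}-\br{\tau_1^0(2)\,P^3}=2-1,
\end{align*}
where the three ordinary descendants are evaluated as in \ref{ordinary}. The
total is the classical number $4$.
\end{example}

\end{document}
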